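# On generic regularity and blow-up for the multi-component Gerdjikov–Ivanov equations on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for the multi-component Gerdjikov–Ivanov (GI) equations on **A.III** symmetric spaces is studied for Sobolev data of arbitrary size, with no spectral assumptions. The local reduction of Hermitian type is given by a form with two blocks. It is proved that generic solutions are global if and only if at least one block is definite. If a block of size $m$ is definite and the other is indefinite, the data that blow up have codimension exactly $2m-1$. If both blocks are indefinite, an open dense set of data blows up in both time directions. The same holds for the nonlocal reductions, including the $\mathcal{CPT}$-symmetric ones. The proofs rest on a Riemann–Hilbert problem (RHP) that determines the exact lifespan of each solution.

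## 1 Introduction

The quadratic bundle
$$
i\psi_x+\Big(\tfrac12JQ^2+\lambda Q-\lambda^2J\Big)\psi=0,\qquad
Q=\begin{pmatrix}0&q\\ p&0\end{pmatrix},\qquad J=\begin{pmatrix}I_m&0\\0&-I_n\end{pmatrix},\tag{1.1}
$$
is the spectral problem for the multi-component GI system
$$
\begin{aligned}
iq_t+\tfrac12q_{xx}-\tfrac i2\,qp_xq+\tfrac14\,qpqpq&=0,\\
-ip_t+\tfrac12p_{xx}+\tfrac i2\,pq_xp+\tfrac14\,pqpqp&=0 .
\end{aligned}\tag{1.2}
$$
The scalar equation [9] is gauge equivalent to the derivative nonlinear Schrödinger (DNLS) equation, which Fordy [6] extended to Hermitian symmetric spaces. Gerdjikov, Grahovski and Ivanov [8] derived an RHP for (1.2) and described its local and nonlocal reductions. They constructed one-soliton solutions and found that these are regular for particular choices of the reduction.

For the scalar local reduction $p=\pm\bar q$, regularity is now settled. Global existence for large data was proved by Jenkins, Liu, Perry and Sulem [12] in a weighted space, by Bahouri and Perelman [2] in $H^{1/2}$, and by Harrop-Griffiths, Killip, Ntekoume and Vişan [10] in $L^2$. For several components there are inverse scattering constructions and many explicit solutions, see [16, 18]. For the scalar nonlocal DNLS equations [1, 20], special bounded solutions [20] and global solutions for small data in weighted spaces [14] are known.

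Large-data solvability of an RHP normally comes from a definite Hermitian form, through the vanishing lemma [19] or the Birkhoff decomposition for compact real forms [3]. This mechanism fails already for the two-component equation with $qp=|q_1|^2-|q_2|^2$. We know of no published large-data existence theorem for such indefinite reductions.

The aim of this paper is to decide, for each reduction treated in detail in [8], whether a typical solution is regular. The answer is as follows.

| Reduction | Data that blow up |
|---|---|
| $p=a_2q^\dagger a_1$, with $a_1$ definite and $a_2$ indefinite | have codimension exactly $2m-1$ |
| $p=a_2q^\dagger a_1$, with both $a_j$ indefinite | contain an open dense set |
| $p=\pm\bar q$ with $m=n\ge2$, nonlocal reductions, no reduction | contain an open dense set |

Thus the vector GI equation ($m=1$) has a global solution for almost every datum, whatever the signs of the nonlinearity. For mixed signs there is nevertheless a hypersurface of data that blow up.

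Several tools are borrowed. The use of Weyl functions on an unbounded contour that narrows towards the spectrum comes from Kotani's extension of Sato–Segal–Wilson theory, see [13]. The stratification of non-factorizable loops by codimension is classical [15]. Small singular solitons were used by Genoud [7] for the nonlocal NLS equation. The new points are that one definite block forces every null vector of the RHP to vanish at $\lambda=0$, and that the resulting conditions on the initial data are independent.

Section 2 collects facts on the Lax pair and the Cauchy problem. Section 3 lists the reductions and states the theorem. In Section 4 the lifespan is expressed through an RHP. Section 5 proves generic global existence, and Section 6 proves the blow-up statements by the dressing method. Section 7 contains conclusions.

## 2 Preliminaries

### 2.1 The Lax pair

System (1.2) is the compatibility condition of $i\psi_x+U\psi=0$ and $i\psi_t+V\psi=0$, where [8]
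$$
U=-\lambda^2J+\lambda Q+\tfrac12JQ^2,\qquad
V=\lambda^2U+\tfrac{i\lambda}2JQ_x+\tfrac i4[Q_x,Q]+\tfrac18JQ^4 .\tag{2.1}
$$
One checks that
$$
V(-\lambda)=JV(\lambda)J,\qquad V^2=\lambda^8I+O(\lambda^3),\qquad U=\lambda^{-2}V+O(\lambda^{-1}).\tag{2.2}
$$
Conversely, a compatible polynomial pair satisfying (2.2), with $V=-\lambda^4J+\lambda^3Q+\dots$, has the form (2.1). Indeed, the $\lambda^3$ term of the compatibility condition fixes the coefficient of $\lambda$ in $V$, and the relation for $V^2$ fixes the even coefficients.

Let $\Phi(x,t,\lambda)$ solve $i\Phi_t+V\Phi=0$ with $\Phi(x,0,\lambda)=I$. It is entire in $\lambda$, and
$$
U(x,t)=\Phi\,U(x,0)\,\Phi^{-1}-i\Phi_x\Phi^{-1},\qquad \det\Phi=e^{-i\lambda^4t\operatorname{tr}J}.\tag{2.3}
$$
We write $E=e^{i\lambda^4tJ}$ and $F^*(\lambda)=F(\bar\lambda)^\dagger$. Subscripts $1,2$ on vectors and matrices refer to the blocks of $J$.

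### 2.2 The Cauchy problem

Fix an integer $k\ge5$. The following facts are derived in the Appendix.

**L1:** Each $Q_0\in H^k(\mathbb R)$ has a unique maximal solution $Q\in C((t_-,t_+);H^k)$. For a compact interval $\mathcal I\ni0$, the data with $\mathcal I\subset(t_-,t_+)$ form an open set. On this set $Q\in C(\mathcal I;H^k)\cap C^1(\mathcal I;H^{k-2})$ depends smoothly on $Q_0$.

**L2:** If $t_\pm$ is finite, then $\|Q\|_\infty+\|Q_x\|_\infty$ is unbounded as $t\to t_\pm$.

## 3 Local and nonlocal reductions

### 3.1 Local reductions

The reduction of Hermitian type is
$$
p=a_2q^\dagger a_1,\quad\text{that is,}\quad Q^\dagger=AQA,\qquad A=\operatorname{diag}(a_1,a_2)=A^\dagger=A^{-1}.\tag{3.1}
$$
The sign $\kappa_1$ of [8] is absorbed in $a_2$. The other local reduction detailed there, in the normalization of its Remark 2, is
$$
p=\pm\bar q,\qquad m=n.\tag{3.2}
$$
For $m=1$ it is a case of (3.1).

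### 3.2 Nonlocal reductions

By a nonlocal reduction we mean a constraint
$$
Q(x,t)=\iota\,Q(-x,\pm t),\tag{3.3}
$$
where $\iota$ is a constant real-linear involution for which the right side defines a symmetry of (1.2). All the nonlocal reductions of [8] have this form, with the lower sign. By uniqueness, a solution obeys (3.1), (3.2) or (3.3) if its datum does.

### 3.3 The classification

Let $X$ be the real Hilbert space of $H^k$ data obeying the chosen reduction. Let $\mathcal B\subset X$ consist of the data for which $t_+$ or $t_-$ is finite. A set has *codimension at least $j$* if it is covered by countably many images of $C^1$ Fredholm maps of index $-j$, defined on separable Banach manifolds.

**Theorem.**

**(a)** *Impose (3.1) with $a_1$ definite. Then $\mathcal B$ has codimension at least $2m-1$. It is meagre, and it is null for every nondegenerate Gaussian measure on $X$. For each $T$, the data whose solutions exist on $[-T,T]$ form an open dense set.*

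**(b)** *If in addition $a_2$ is indefinite, then $\mathcal B$ contains a $C^1$ submanifold of $X$ of codimension $2m-1$.*

**(c)** *Impose (3.1) with both blocks indefinite, or (3.2) with $m\ge2$, or (3.3), or no reduction. Then both $t_+$ and $t_-$ are finite on an open dense subset of $X$.*

**Remark 1.** Transposing $q$ and $p$ preserves (1.2) and exchanges the blocks. So the case of definite $a_2$ is covered too, with $n$ in place of $m$.

## 4 The fundamental analytic solutions and the RHP

No reduction is assumed in this section. Let $\mathcal Y$ be the Banach space of $C^2$ potentials that vanish at infinity together with two derivatives. Put
$$
\Omega_+=\{|\lambda|^2|\operatorname{Im}\lambda^2|<\kappa\},\qquad
\Omega_-=\{|\lambda|^2|\operatorname{Im}\lambda^2|>\kappa\},\qquad \Gamma=\partial\Omega_+ ,
$$
with $\Omega_+$ on the left of $\Gamma$. The domain $\Omega_+$ is connected and contains both axes. In it $|\operatorname{Im}\lambda^4|\le2\kappa$, so $E^{\pm1}$ is bounded there. The set $\Omega_-$ has one component in each quadrant, and $|\lambda|^4>\kappa$ on it.

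We consider potentials with $\|Q\|_{\mathcal Y}<r$ and any $\kappa\ge\kappa_0(r)$, where $\kappa_0(r)$ is large.

### 4.1 The Weyl matrix

Set $P=\frac12(I-\lambda^{-4}VJ)=I+O(\lambda^{-1})$. From (2.1) and (2.2),
$$
P^{-1}VP=-\lambda^4J+O(\lambda^{-1}),\qquad
P^{-1}(UP+iP_x)=-\lambda^2J+B,\quad B=O(\lambda^{-2}).\tag{4.1}
$$
The off-diagonal blocks of $B$ are odd in $\lambda$, hence $O(\lambda^{-3})$. We seek a fundamental solution of (1.1) in the form $PMD$, with $D$ block-diagonal and $M=\begin{pmatrix}I&\varphi_2\\ \varphi_1&I\end{pmatrix}$. This requires
$$
\begin{aligned}
(i\partial_x+2\lambda^2)\varphi_1&=-B_{21}-B_{22}\varphi_1+\varphi_1B_{11}+\varphi_1B_{12}\varphi_1,\\
i\partial_xD_1&=(\lambda^2-B_{11}-B_{12}\varphi_1)D_1,
\end{aligned}\tag{4.2}
$$
and the same equations with $1\leftrightarrow2$ and $\lambda^2\to-\lambda^2$.

For $\lambda\in\overline{\Omega}_-$, the inverse of $i\partial_x\pm2\lambda^2$ on bounded functions has norm at most $|\lambda|^2/2\kappa$. For large $\kappa$ the equations for $\varphi_j$ are therefore contractions on the unit ball of the norm $\sup_{x,\lambda}|\lambda\varphi_j|$. By (4.2), one block column of $PMD$ decays exponentially at $-\infty$ and grows at $+\infty$. The other does the opposite.

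The matrix $R=PMJ(PM)^{-1}$ is a bounded solution of
$$
iZ_x+[U,Z]=0,\tag{4.3}
$$
with $R^2=I$ and $|R-J|\le\frac14$. Any bounded solution of (4.3) preserves the two spaces of decaying solutions, and so commutes with $R$. Two close commuting involutions coincide, so the properties just listed determine $R$. In particular $R(-\lambda)=JR(\lambda)J$, and $R^*=ARA$ under (3.1).

Define $w=(RJ)^{1/2}$ by the binomial series. Since $JwJ=w^{-1}$, we obtain:

**W1:** The matrix $w$ is analytic in $\Omega_-$ and continuous up to $\Gamma$. It satisfies $w=I+O(\lambda^{-1})$, $wJw^{-1}=R$ and $w(-\lambda)=Jw(\lambda)J$. Under (3.1), $wAw^*=A$.

**W2:** The map $Q\mapsto w-I$ is bounded and holomorphic in the norm $\sup_{x,\lambda}|\lambda(w-I)|$, and it commutes with translations in $x$.

**W3:** If $\|Q_j\|_{\mathcal Y}<r$ and $Q_j\to Q$ in $C^2_{\rm loc}$, then $w_j-w\to0$ in $L^2\cap L^\infty(\Gamma)$, locally uniformly in $x$.

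Here W2 holds because the contraction is uniform and holomorphic in $Q$. For W3, each Picard iterate converges locally uniformly in $(x,\lambda)$ by dominated convergence, and large $\lambda$ is controlled by the bound $O(\lambda^{-1})$.

### 4.2 The RHP

Let $Ch(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{h(s)\,ds}{s-\lambda}$, with boundary values $C_\pm h$ from $\Omega_\pm$. The contour consists of four Lipschitz graphs, so $C_\pm$ are bounded on $L^2(\Gamma)$ [5]. Rational functions are dense in $L^2(\Gamma)$ and in $C(\Gamma\cup\{\infty\})$. The following standard facts thus reduce to the residue theorem.

- $C_+$ and $-C_-$ are complementary projections. Each of their ranges $H_\pm$ is its own annihilator for the pairing $\int_\Gamma hh'\,d\lambda$.
- Functions analytic in $\Omega_\pm$ and continuous up to $\Gamma$ multiply $H_\pm$ into itself if they are bounded. They belong to $H_\pm$ if they are $O(\lambda^{-1})$.
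- Cauchy's formula holds for products of two elements of $H_\pm$. So if a sum of products of two functions from $\mathbb C+H_+$ equals on $\Gamma$ such a sum from $\mathbb C+H_-$ with the same constant term, both are equal to that constant. We refer to this as Liouville's theorem.
- $C_\pm$ commute with functions in $C(\Gamma\cup\{\infty\})$ modulo compact operators.

Let $w$ be the Weyl matrix of the *initial* datum. The RHP for a row vector $\xi=c+Ch$, with $c$ constant and $h\in L^2(\Gamma)$, is
$$
\xi_-=\xi_+G,\qquad G(x,t,\lambda)=E^{-1}w(x,\lambda)E .\tag{4.4}
$$
It is equivalent to $\mathcal Th=c(I-G)$, where
$$
\mathcal T(x,t)h=(C_+h)G-C_-h .
$$
The operator $\mathcal T$ is norm continuous in $(x,t)$. It is Fredholm, because the same operator with $G^{-1}$ inverts it modulo compact operators.

Call a matrix solution $N$ of (4.4) *regular* if $N^{\pm1}$ are analytic in $\Omega_\pm$, continuous up to $\Gamma$, and equal to $I+O(\lambda^{-1})$. If such an $N$ exists, then $\mathcal T$ is invertible, since $\mathcal Th=h'$ is equivalent to
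$$
Ch=C(h'N_-^{-1})\,N .\tag{4.5}
$$

### 4.3 The lifespan

**Proposition.** *For $t_-<t<t_+$, the operator $\mathcal T(x,t)$ is invertible for all $x$, and the regular solution is*
$$
N=\Phi E\ \text{ in }\Omega_+,\qquad N=\Phi wE\ \text{ in }\Omega_- .\tag{4.6}
$$
*If $t_\pm$ is finite, then $\mathcal T(x,t_\pm)$ fails to be invertible for some $x$.*

*Proof.* For the first claim only the asymptotics of (4.6) need proof. Choose $\kappa'\ge\kappa$ admissible for the solution at all times between $0$ and $t$, with domains $\Omega'_\pm$. By (4.1), $Y=P(t)^{-1}\Phi P(0)E$ satisfies
$$
iY_t-\lambda^4[J,Y]=O(\lambda^{-1})\,Y .\tag{4.7}
$$
In $\Omega_+'$ the matrices $E^{\pm1}$ are bounded, so Duhamel's formula gives $Y=I+O(\lambda^{-1})$. Hence $N=I+O(\lambda^{-1})$ in $\Omega_+$ and in $\Omega_-\cap\Omega_+'$.

In $\Omega_-'$ take $Y=P(t)^{-1}\Phi P(0)M(0)E$, which also satisfies (4.7). Since $\Phi^{\pm1}$ is bounded in $x$, it preserves decay. Thus $Y=M(t)D(t)$ with $D$ block-diagonal and $D(0)=I$. The diagonal blocks of (4.7) read $D_t=O(\lambda^{-1})D$, so again $Y=I+O(\lambda^{-1})$. Finally, $w$ differs from $P(0)M(0)$ by a block-diagonal right factor $I+O(\lambda^{-1})$. This proves the first claim.

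Now suppose that $t_+<\infty$ and that $\mathcal T(x,t_+)$ is invertible for all $x$. By W3, applied to translates of $Q_0$, the operator $\mathcal T$ tends to the identity as $|x|\to\infty$, uniformly for $0\le t\le t_+$. So $\mathcal T^{-1}$ is bounded on $\mathbb R\times[0,t_+]$.

Since $Q_0\in H^5$, W2 and Cauchy's estimates show that $G-I$ has two bounded $x$-derivatives in $L^2\cap L^\infty(\Gamma)$. Therefore $N=I+C\mathcal T^{-1}(I-G)$, and with it $\Phi$, is bounded together with two $x$-derivatives at $\lambda=\pm1$, uniformly for $0\le t<t_+$. By (2.3), $Q=\frac12(U(1)-U(-1))$ and $Q_x$ are bounded. This contradicts L2. The case of $t_-$ is the same. ∎

## 5 Effects of a definite block on the RHP

In this section we impose (3.1) with $a_1$ definite. Replacing $A$ by $-A$ if necessary, we take $a_1=I$.

### 5.1 Null vectors

Call $\xi$ *even* or *odd* if $\xi(-\lambda)J=\pm\xi(\lambda)$. The operator $\mathcal T$ preserves both classes. It has index zero on each, by homotopy to $t=0$. Let $\mathcal N=\mathcal N_e\oplus\mathcal N_o$ be the finite-dimensional space of solutions of (4.4) with $c=0$, split by parity.

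By W1, $GAG^*=A$. Liouville's theorem then gives, for solutions $\xi,\eta$ with constants $c,c'$,
$$
\xi A\eta^*\equiv cAc'^\dagger .\tag{5.1}
$$
The same symmetry identifies the cokernel of $\mathcal T$:
$$
h\in\operatorname{ran}\mathcal T\iff\int_\Gamma hA\eta_-^*\,d\lambda=0\quad\text{for all }\eta\in\mathcal N .\tag{5.2}
$$
This integral pairs even functions with odd ones. Hence $\dim\mathcal N_e=\dim\mathcal N_o$, and $\mathcal T$ is invertible exactly when $\mathcal N_e=0$.

An even vector has $\xi(0)=(\xi_1(0),0)$. Since $a_1=I$, identity (5.1) at $\lambda=0$ yields
$$
\xi(0)=0\qquad\text{for every }\xi\in\mathcal N_e .\tag{5.3}
$$
So $\xi/\lambda\in\mathcal N_o$, and by counting dimensions $\mathcal N_o=\lambda^{-1}\mathcal N_e$.

For $c=(c_1,0)$ and $\xi\in\mathcal N_e$ we now have
$$
\int_\Gamma c(I-G)A\xi_-^*\frac{d\lambda}\lambda=\int_\Gamma cA(\xi_-^*-\xi_+^*)\frac{d\lambda}\lambda=-2\pi i\,cA\xi(0)^\dagger=0 .
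$$
By (5.2), there is an even solution $\eta_c$ with constant $c$, whether or not $\mathcal T$ is invertible. We choose it linear in $c$.

**Remark 2.** If $a_2=\pm I$ as well, then (5.1) reads $|\xi|^2=0$ on the real or the imaginary axis for $\xi\in\mathcal N_e$. So $\mathcal B$ is empty. This is the usual vanishing lemma.

### 5.2 Variation of the potential

Fix $t$ and put $x=0$. Regard $\mathcal T$, restricted to even functions, as a function of the reduced potential $z\in\mathcal Y$. Let $z_0\in\mathcal Y\cap L^2$ have $\dim\mathcal N_e=d\ge1$, and let $\mathcal F$ be a complement to the range of $\mathcal T(z_0)$.

For $z$ near $z_0$, the spaces $\{h:\mathcal T(z)h\in\mathcal F\}$ have dimension $d$ and depend smoothly on $z$. Choose a smooth nonzero section $h_z$, and set
$$
\xi_z=Ch_z,\qquad\sigma(z)=\mathcal T(z)h_z,\qquad F(z)=\big(\sigma(z),\,\xi_z(0)\big)\in\mathcal F\times\mathbb C^m .\tag{5.4}
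$$
If $\dim\mathcal N_e(z)=d$, then $\sigma(z)=0$, and so $F(z)=0$ by (5.3). We shall prove that
$$
\operatorname{rank}_{\mathbb R}dF(z_0)\ge2m+1 .\tag{5.5}
$$

Write $\xi=\xi_{z_0}$. For $\eta=s\xi+\eta_c$, with $s\in\mathbb R$ and $c=(c_1,0)$, define
$$
\ell_\eta(\delta z)=\frac1{2\pi i}\int_\Gamma\xi_+\,\delta G\,A\eta_-^*\,\frac{d\lambda}\lambda .
$$
If $dF(z_0)\delta z=0$, then $\xi_+\delta G=\delta\xi_--\delta\xi_+G$ and $\delta\xi(0)=0$. Since $GA\eta_-^*=A\eta_+^*$, Cauchy's formula gives $\ell_\eta(\delta z)=0$. So (5.5) will follow once we show that $\operatorname{Im}\ell_\eta\equiv0$ forces $s=0$ and $c=0$.

We evaluate $\ell_\eta$ on special variations. Fix $\mu\in\Omega_-$ and a block-diagonal matrix $\Lambda$. Let $Z(x)$ solve (4.3) at $\lambda=\mu$, with $Z(0)=w(0,\mu)\Lambda w(0,\mu)^{-1}$.

Then $Z$ is bounded, and its off-diagonal part vanishes at infinity. To see this, normalize the diagonal blocks of $w(x,\mu)$ to $I$ by a right factor. The resulting bounded blocks $\varphi_j$ satisfy (4.2) with $B=\mu z_0+\frac12Jz_0^2$. The right side of the first equation is square integrable and vanishes at infinity, so the same is true of $\varphi_j$. Thus $B_{11}+B_{12}\varphi_1$ is integrable, and $e^{i\mu^2x}D_1$ is bounded together with its inverse. The same holds for $e^{-i\mu^2x}D_2$. Since $Z$ is a constant block-diagonal matrix conjugated by $MD$, the assertion follows.

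Put
$$
K=K_0-AK_0^*A,\qquad K_0=\frac Z{\lambda-\mu}-\frac{JZJ}{\lambda+\mu},\qquad K_1=\lim_{\lambda\to\infty}\lambda K .
$$
Each residue of $K$ solves (4.3) at its pole. So $-iK_x-[U,K]$ is a polynomial in $\lambda$, namely $\lambda[J,K_1]-[z_0,K_1]$. This is exactly the variation of $U$ produced by $\delta z=[J,K_1]$. The matrix $\delta z$ obeys (3.1), and it lies in $\mathcal Y$ by (4.3) and the previous paragraph.

For this variation, $\delta R-[K,R]$ is a bounded solution of (4.3) that anticommutes with $R$. It also commutes with $R$, so it vanishes. Therefore, at $x=0$,
$$
\delta w=Kw-w\Delta,\qquad\delta G=E^{-1}KE\,G-G\Delta,
$$
where $\Delta$ is block-diagonal, meromorphic in $\Omega_-$ and $O(\lambda^{-1})$. Since $\delta w$ is analytic, $\Delta$ has simple poles with residues $\pm\Lambda$ at $\pm\mu$ and $\mp A\Lambda^\dagger A$ at $\pm\bar\mu$.

The first term of $\delta G$ does not contribute to $\ell_\eta$, because $E^{-1}KE$ is bounded and analytic in $\Omega_+$ and $\xi(0)=0$. The second contributes the residues in $\Omega_-$:
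$$
\ell_\eta(\delta z)=2\,\frac{(\xi\Lambda A\eta^*)(\mu)}\mu-2\,\overline{\left(\frac{(\eta\Lambda A\xi^*)(\mu)}\mu\right)} .
$$
Consequently
$$
\operatorname{Im}\ell_\eta(\delta z)=2\operatorname{Im}\frac{\operatorname{tr}\big(\Lambda\,\Theta(\mu)\big)}\mu,\qquad \Theta=A(\eta^*\xi+\xi^*\eta).\tag{5.6}
$$

### 5.3 Independence of the conditions

Suppose that $\operatorname{Im}\ell_\eta\equiv0$. Since $\mu$ and $\Lambda$ are arbitrary, (5.6) shows that $\Theta$ is block off-diagonal throughout $\Omega_-$.

*The case $c\ne0$.* By (5.1), $\Theta^2=|c|^2A\xi^*\xi$. So $\xi^*\xi$ is block-diagonal in $\Omega_-$ and commutes with $E$. Put $\omega_+=\xi_+E^{-1}\in H_+$ and $\omega_-=\xi_-w^{-1}\in H_-$. By (4.4), $\omega_+=\xi_-E^{-1}w^{-1}$, and hence $\omega_+^*\omega_+=\omega_-^*\omega_-$ on $\Gamma$. Liouville's theorem gives $\omega_+^*\omega_+=0$ in $\Omega_+$. On the real axis this says $\omega_+=0$. Thus $\xi=0$, a contradiction.

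*The case $c=0$, $s\neq0$.* Now the outer products $\xi_1^*\xi_1$ and $\xi_2^*\xi_2$ vanish in $\Omega_-$. So each block of $\xi$ vanishes identically on some component of $\Omega_-$.

The density $h=\xi_+(I-G)$ satisfies $\lambda h\in L^2(\Gamma)$. Hence $\lambda\xi=c'+C(\lambda h)$ for a constant $c'$, which is the limit of $\lambda\xi$ along the bisector of every quadrant. Both blocks of $c'$ must then vanish, so $\lambda\xi\in\mathcal N$. The argument can be repeated, and gives $\lambda^j\xi\in\mathcal N$ for all $j\ge0$. This contradicts $\dim\mathcal N<\infty$.

This proves (5.5).

### 5.4 Generic global existence

We now prove part (a). Choose $2m+1$ real components of $F$ with independent differentials. Near $z_0$, their zero set is a submanifold of codimension $2m+1$ that contains every $z$ with $\dim\mathcal N_e=d$.

Let $t$ run over $\mathbb Q$, and let $r$ and $d$ run over $\mathbb N$, with $\kappa=\kappa_0(r)$. By separability, countably many such submanifolds $\mathcal Z_j$ cover all reduced $z\in\mathcal Y\cap L^2$ for which one of these operators $\mathcal T(0,t)$ is singular.

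By L1, the map
$$
\Xi(Q_0,x,s)=Q(x+\cdot,s)\in\mathcal Y
$$
is $C^1$ on an open subset of $X\times\mathbb R^2$. Its derivative in $Q_0$ has dense range in the reduced potentials, because the flow is a local diffeomorphism of $X$. So $\mathcal M_j=\Xi^{-1}(\mathcal Z_j)$ is a $C^1$ submanifold of codimension $2m+1$. The projection $\pi:\mathcal M_j\to X$ is Fredholm of index $2-(2m+1)=1-2m$.

If $t_+<\infty$, choose $s\in(0,t_+)$ with $t_+-s$ rational. The Proposition, applied to $Q(\cdot,s)$, shows that $(Q_0,x,s)\in\mathcal M_j$ for some $x$ and $j$. The case of $t_-$ is the same. Hence $\mathcal B\subset\bigcup_j\pi(\mathcal M_j)$, which is the codimension bound.

Next take a nondegenerate Gaussian measure on $X$. Its Cameron–Martin space is dense. So near each point of $\mathcal M_j$ we can split $X=X_0\oplus L$, with $L$ a $(2m+1)$-dimensional subspace of the Cameron–Martin space, so that $\mathcal M_j$ is a $C^1$ graph over an open subset of $X_0\times\mathbb R^2$. Restrict this graph to a product of closed balls. Countably many such pieces cover $\mathcal M_j$.

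The projection of each piece to $X$ is closed. It meets every translate of $L$ in a $C^1$ image of a plane set, which is Lebesgue null because $\dim L\ge3$. So the projection is nowhere dense. It is also Gaussian null, by Fubini's theorem and quasi-invariance of the measure along $L$.

Thus $\mathcal B$ is meagre and null. The last assertion of (a) follows from L1 and Baire's theorem. ∎

## 6 Soliton solutions

### 6.1 Dressing method

We use a dressing factor with one pair of poles, cf. [8, 16, 17]. Let $Q^0$ be a global solution, and let $\mu\nu\ne0$ and $\mu^2\neq\nu^2$. Let $\psi$ be a column solution of the Lax equations of $Q^0$ at $\lambda=\mu$. Let $\chi$ be a row solution of $i\chi_x=\chi U^0$, $i\chi_t=\chi V^0$ at $\lambda=\nu$. Put
$$
\tau_1=\nu\chi_1\psi_1+\mu\chi_2\psi_2,\qquad\tau_2=\mu\chi_1\psi_1+\nu\chi_2\psi_2 .
$$
Where $\tau_1\tau_2\ne0$, define
$$
v=\frac{\nu^2-\mu^2}2\begin{pmatrix}\psi_1/\tau_1\\ \psi_2/\tau_2\end{pmatrix},\qquad
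l=\frac{\mu^2-\nu^2}2\Big(\frac{\chi_1}{\tau_2},\ \frac{\chi_2}{\tau_1}\Big),
$$
$$
u=I+\frac{v\chi}{\lambda-\nu}-\frac{Jv\chi J}{\lambda+\nu},\qquad
\hat u=I+\frac{\psi l}{\lambda-\mu}-\frac{J\psi lJ}{\lambda+\mu}.
$$
Then $u(\mu)\psi=0$ and $\chi\hat u(\nu)=0$. So $u\hat u$ has no poles, and $\hat u=u^{-1}$.

For the same reason, the transition matrix of the Lax pair between two points stays entire when it is multiplied by $u$ at the end point and by $u^{-1}$ at the starting point. The dressed Lax pair is therefore polynomial, and it satisfies (2.2). By Section 2.1, it corresponds to the solution
$$
q=q^0+2(\nu^2-\mu^2)\frac{\psi_1\chi_2}{\tau_1},\qquad
p=p^0-2(\nu^2-\mu^2)\frac{\psi_2\chi_1}{\tau_2}.\tag{6.1}
$$
The choice $\nu=\bar\mu$, $\chi=\psi^\dagger A$ preserves (3.1).

Suppose that at $t=0$ the new potential lies in $H^k$ and the residues of $u^{\pm1}$ are bounded in $x$. For large $\kappa$, the characterization of $R$ gives $R=uR^0u^{-1}$. So $w=u(x,0)w^0D$, with $D$ block-diagonal and $D^{\pm1}=I+O(\lambda^{-1})$. At every point $(x,t)$ with $\tau_1\tau_2\neq0$, *even beyond the lifespan*, the RHP then has the regular solution
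$$
N=u(x,t)N^0E^{-1}u(x,0)^{-1}E\ \text{ in }\Omega_+,\qquad N=u(x,t)N^0D\ \text{ in }\Omega_- .\tag{6.2}
$$

### 6.2 Example: collapse at one point with a local reduction

Here we prove part (b). Let $a_1=I$. After a unitary change of basis, $a_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus a_2'$. Denote the standard basis vectors by $e_j$, and put
$$
f=\frac{x}{(1+it)^{3/2}}\,e^{-\frac{x^2}{2(1+it)}},\qquad b=2if-if_x,\qquad
g=-\frac1{2\sqrt2}-\frac12\int_{-\infty}^x\bar bf_y\,dy .
$$
Both $f$ and $b$ solve $if_t+\frac12f_{xx}=0$. The pair $q^0=b\,e_1e_1^T$, $p^0=\bar b\,e_2e_1^T$ obeys (3.1). It solves (1.2) because the nonlinear terms vanish.

Take $\mu=e^{i\pi/4}$ and
$$
\psi=e^{i(\mu^2x+\mu^4t)}\begin{pmatrix}\mu fe_1\\ e_1+ge_2\end{pmatrix}.
$$
The Lax equations for $\psi$ reduce to the equation for $f$, the definition of $b$, and the relations $g_x=-\frac12\bar bf_x$ and $g_t=\frac i4(\bar b_xf_x-\bar bf_{xx})$. All of these hold. Formula (6.1) gives
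$$
q=e_1\Big(b+\frac{4f\bar g}\tau,\ \frac{4f}\tau,\ 0,\dots,0\Big),\qquad\tau=|f|^2+2i\operatorname{Re}g .\tag{6.3}
$$
Using $\operatorname{Re}g_x=-\operatorname{Im}(\bar ff_x)$, we find
$$
\tau(\pm\infty,t)=-\frac i{\sqrt2},\qquad\tau(0,t)=i\Big(\frac t{\sqrt{1+t^2}}-\frac1{\sqrt2}\Big).
$$
Also $\operatorname{Re}\tau>0$ for $x\ne0$. So $\tau$ vanishes only at $(x,t)=(0,1)$, and $|\tau|\gtrsim x^2+|t-1|$ near that point. The solution (6.3) is of Schwartz class for $t<1$ and unbounded at $t=1$. Hence $t_+=1$.

Let $z_0$ be its datum, and fix $t=1$. By the Proposition and (6.2), $\mathcal T(0,1)$ is singular. Given $0\ne\xi\in\mathcal N_e$, define
$$
\omega=\xi E^{-1}u(0,0)E(N^0)^{-1}\ \text{ in }\Omega_+,\qquad\omega=\xi D^{-1}(N^0)^{-1}\ \text{ in }\Omega_- .
$$
This vector has no jump, so it is rational. It is even, vanishes at infinity, and has at most simple poles at $\pm\nu$. Its residue at $\nu$ is a multiple of $\chi(0,1)$. Since $\chi_2\ne0$, we conclude that
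$$
\dim\mathcal N_e=1,\qquad\lim\lambda\xi=\lim\lambda\omega\ne0,\tag{6.4}
$$
where the limits are taken along a bisector.

Let $(h,h')=\frac1{2\pi i}\int_\Gamma hAh'^*\,d\lambda/\lambda$, which is a Hermitian form. In (5.4) take $\mathcal F=\mathbb Ch_\circ$, where $h_\circ$ is even, compactly supported, and normalized by $(h_\circ,\xi_-)=1$. Regard $\sigma$ as a scalar, so that $\xi_{z,+}G=\xi_{z,-}+\sigma h_\circ$. Pairing each side with itself gives
$$
|\xi_z(0)|^2=2\operatorname{Re}\sigma+o(|\sigma|)\qquad(z\to z_0).\tag{6.5}
$$
Hence $\operatorname{Re}\sigma$ has zero differential at $z_0$, and near $z_0$ the map $F$ has the same zeros as
$$
\tilde F=(\operatorname{Im}\sigma,\ \xi_z(0))\in\mathbb R\times\mathbb C^m .
$$
By (5.5), $\tilde F$ is a submersion. So near $(z_0,0,0)$ the set $\mathcal M=\{\tilde F\circ\Xi=0\}$ is a submanifold of $X\times\mathbb R^2$ of codimension $2m+1$. By the Proposition, $\pi(\mathcal M)\subset\mathcal B$.

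It remains to show that $\pi|_{\mathcal M}$ is an immersion. Let $z=\Xi(z_0,x,s)$, with $(x,s)$ small and nonzero. By (4.5) and (6.2),
$$
|\lim\lambda\xi_z|=\Big|\frac\sigma{2\pi}\int_\Gamma h_\circ N_-^{-1}d\lambda\Big|\lesssim\frac{|\sigma|}{|\tau(x,1+s)|}.
$$
The left side is continuous in $z$, because $h_z=\sigma h_\circ+\xi_{z,+}(I-G)$ is continuous in $L^1(\Gamma)$. By (6.4) it is bounded below. Together with (6.5), this gives
$$
x^2+|s|\lesssim|\sigma|\lesssim|\operatorname{Im}\sigma|+|\xi_z(0)|^2 .
$$
Setting $x=0$ shows that $\partial_s\operatorname{Im}\sigma\ne0$ at the origin. Along the curve $\operatorname{Im}\sigma=0$ we then have $|\xi_z(0)|\gtrsim|x|$. So the derivative of $\tilde F\circ\Xi$ in $(x,s)$ is injective.

Thus $\pi|_{\mathcal M}$ is an immersion of index $1-2m$ near $(z_0,0,0)$. The image of a small neighbourhood is the submanifold required in (b). ∎

### 6.3 Example: stable collapse with indefinite and nonlocal reductions

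Here we prove part (c). Start with the unreduced scalar system and $Q^0=0$. Take
$$
\psi=e^{-i(\mu^2x+\mu^4t)J}\binom11,\qquad\chi=(1,1)\,e^{i(\nu^2x+\nu^4t)J},\qquad\mu^2=1+2i\varepsilon,\quad\nu^2=1-i\varepsilon,
$$
with $\varepsilon>0$ small and $\mu,\nu$ close to $1$. At $t=0$, formula (6.1) gives
$$
q_\varepsilon=\frac{-6i\varepsilon\,e^{-2ix}}{\mu e^{-4\varepsilon x}+\nu e^{2\varepsilon x}},\qquad
p_\varepsilon=\frac{6i\varepsilon\,e^{2ix}}{\mu e^{4\varepsilon x}+\nu e^{-2\varepsilon x}} .
$$
These are Schwartz functions with $H^k$ norm $O(\varepsilon^{1/2})$. At $\lambda=0$,
$$
u_{11}=\frac{\mu\tau_2}{\nu\tau_1},\qquad\frac{\tau_2}{\tau_1}=\frac{\nu+\mu e^\zeta}{\mu+\nu e^\zeta},\qquad\zeta=6\varepsilon(x+2t+i\varepsilon t).
$$
The map $(x,t)\mapsto\zeta$ is a real-linear isomorphism. So $\tau_1$ has nondegenerate zeros with $t>0$ and with $t<0$, and $\tau_2\ne0$ at them. Let $\gamma$ be a small circle around such a zero in the half-plane $t>0$. By (6.2), $\mathcal T$ is invertible on $\gamma$, and $N_{11}(x,t,0)$ has winding number $\pm1$ along $\gamma$.

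We embed this datum in a matrix datum $Q_\varepsilon$, with all other entries zero.

- For (3.3), or with no reduction, take $q=q_\varepsilon e_1e_1^T$ and $p=p_\varepsilon e_1e_1^T$.
- For (3.1), choose bases with $a_j=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus a_j'$. Take $q=\operatorname{diag}(q_\varepsilon,\bar p_\varepsilon)$, so that $p=\operatorname{diag}(p_\varepsilon,\bar q_\varepsilon)$.
- For (3.2), take $q=q_\varepsilon e_1e_2^T\pm\bar p_\varepsilon e_2e_1^T$.

In the last two cases the RHP acquires a second nontrivial direct summand. Its solution is $(N^*)^{-1}$, up to conjugation by $J$, and $1/\bar N_{11}$ has the same winding number as $N_{11}$. So in every case $\det N_{11}(x,t,0)$ has nonzero winding number along $\gamma$.

Let $\mathcal O\subset X$ be the set of data with the following property. For some admissible $r,\kappa$ and some circle in $t>0$, the operator $\mathcal T$ is invertible on the circle, and $\det N_{11}(x,t,0)$ is nonzero there and has nonzero winding number. Here $N=I+C\mathcal T^{-1}(I-G)$. By W2, $\mathcal O$ is open.

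Every datum in $\mathcal O$ has $t_+<\infty$. Otherwise (4.6) would give $N(x,t,0)=\Phi(x,t,0)$. This matrix is continuous, block-diagonal and invertible on the whole disc, so the winding number would be zero.

Finally, $\mathcal O$ is dense. Given $Q_0\in X$, consider
$$
Q_0(x)+Q_\varepsilon(x-y),\qquad\text{or, in case (3.3),}\qquad Q_0(x)+Q_\varepsilon(x-y)+\iota Q_\varepsilon(-x-y).
$$
These data lie in $X$, within $O(\varepsilon^{1/2})$ of $Q_0$. After the shift $x\to x+y$, they are bounded in $\mathcal Y$ and converge to $Q_\varepsilon$ in $C^2_{\rm loc}$ as $y\to\infty$. By W3, they belong to $\mathcal O$ for large $y$.

The same argument applies to $t<0$. The intersection of the two open dense sets proves (c). ∎

## 7 Conclusions

For the reductions considered here, one definite block is necessary and sufficient for generic regularity. When the other block is indefinite, a singularity imposes $2m+1$ real conditions. Two are absorbed by its position and time, which leaves codimension $2m-1$. In the remaining cases a winding number makes singularities stable. In particular, every regular $H^k$ soliton of a $\mathcal{CPT}$-symmetric reduction is a limit of data that blow up.

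Several questions remain open:

- To find explicit conditions on a given large datum that exclude it from $\mathcal B$ in case (b), and to decide whether generic solutions are bounded uniformly in time.
- To treat periodic data, for which the variations of Section 5.2 need not be periodic.
- To find the corresponding codimensions for the other Hermitian symmetric spaces.

## Appendix. Derivation of L1 and L2

We adapt Hayashi's reduction to a semilinear system [11]. Put
$$
\mathcal L=iJ\partial_t+\tfrac12\partial_x^2,\qquad W=\tfrac i2JQ_x,\qquad S_Q=W+\tfrac14Q^3 .
$$
Then (1.2) reads $\mathcal LQ=-QS_QQ$. Suppose more generally that $\mathcal LQ=-QSQ$, where $S=S_Q+\rho$ is block off-diagonal. Using $W^2=\frac14Q_x^2$ and $WQW=-\frac14Q_xQQ_x$, one finds
$$
\begin{aligned}
\tfrac14\mathcal L(Q^3)&=\tfrac14QQ_{xx}Q+W^2Q-WQW+QW^2-\tfrac14(QSQ^3-Q^2SQ^2+Q^3SQ),\\
\mathcal LW&=-\tfrac14QQ_{xx}Q-WSQ-QSW+\tfrac14(QWQ^3-Q^2WQ^2+Q^3WQ)-\tfrac i2JQ\rho_xQ .
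\end{aligned}\tag{A.1}
$$
For $\rho=0$ the right sides add up to $-SQS$. So every $H^k$ solution of (1.2) gives a solution of
$$
\mathcal LQ=-QSQ,\qquad\mathcal LS=-SQS .\tag{A.2}
$$
Since $H^{k-1}$ is an algebra, (A.2) is locally well posed in it, with smooth dependence on the data. Its solutions continue as long as $\|Q\|_\infty+\|S\|_\infty$ stays bounded, by the usual product estimate and Gronwall's inequality, see [4].

Conversely, solve (A.2) with $\rho=0$ at $t=0$. By (A.1),
$$
\mathcal L\rho=\tfrac i2JQ\rho_xQ+O(\|\rho\|_2)\quad\text{in }L^2 .
$$
Put $h=(1+\partial_x)^{-1}\rho$. Then $\mathcal Lh=O(\|\rho\|_2)$. Since $J$ anticommutes with $Q$,
$$
\mathcal L(QhQ)=Q(h_{xx}-\mathcal Lh)Q+O(\|\rho\|_2)=Q\rho_xQ+O(\|\rho\|_2).
$$
So $\tilde\rho=\rho-\frac i2JQhQ$ satisfies $\mathcal L\tilde\rho=O(\|\rho\|_2)$. Moreover $\|\rho\|_2\lesssim\|\tilde\rho\|_2+\|h\|_2$, and Gronwall's inequality gives $\rho\equiv0$.

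Hence $Q$ solves (1.2), and $\frac i2JQ_x=S-\frac14Q^3\in H^{k-1}$. Statements L1 and L2 follow from the corresponding properties of (A.2).
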